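\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\PP}{\mathcal{P}}

\title{\bf Inverse Mean Curvature Flow:\\ The Sharp Neck Condition and the First Singular Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, in every dimension, the optimal neck condition under which the Inverse Mean Curvature Flow of a rotationally symmetric, mean-convex embedded sphere exists forever and becomes round. The threshold is set by the stability of the catenoid. Without any neck condition, such a flow can only stop by forming a large piece of a catenoid.

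The proof rests on a description of the first singular time that needs no symmetry. For every closed solution in $\R^{n+1}$ with $n\le 6$, the curvature stays bounded, and the flow converges to a $C^{1,1}$ hypersurface whose minimal part is not strictly stable. The curvature bound fails in $\R^8$. As an application, we characterize global smooth existence for $n\le6$ in terms of the weak solution.
\end{abstract}

\section{Introduction}

A basic question about any extrinsic geometric flow is which hypersurfaces it deforms into round spheres. Let $N$ be a closed, connected manifold of dimension $n\ge2$. A smooth family of immersions $F:N\times[0,T)\to\R^{n+1}$ solves Inverse Mean Curvature Flow (IMCF) if
\begin{equation}\label{imcf}
\partial_tF=\frac1H\,\nu ,
\end{equation}
where $\nu$ is a unit normal and $H>0$ is the mean curvature of $N_t=F_t(N)$. We write $\Tm$ for the maximal time of existence. Gerhardt \cite{Ge} and Urbas \cite{Ur} proved that star-shaped data flow forever and become round. Other data can become singular, even when $N$ is a sphere \cite{H2}.

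Harvie \cite{H1} obtained global existence for a class of non-star-shaped spheres with rotational symmetry. Let $u$ be the distance to the axis and $p$ the principal curvature of rotation. The \emph{bridge} $B_0$ is what remains of $N_0$ after removing the two maximal caps on which $u$ increases weakly away from the poles. His theorem assumes
\begin{equation}\label{old}
\frac{\max_{\overline B_0}p}{\min_{\overline B_0}p}<n^{\frac n{2(n-1)}},
\end{equation}
and leaves open what happens otherwise. We know of no later improvement of \eqref{old}.

Our first result gives the best constant and describes the flow beyond it. Let $\rho_n>1$ be the unique root of
\begin{equation}\label{rho}
\rho=\sqrt{\rho^{2n-2}-1}\int_1^\rho\frac{ds}{\sqrt{s^{2n-2}-1}},\qquad\text{and put}\quad \Lambda_n=\rho_n^{\,n}.
\end{equation}
On the catenoid of waist radius $1$, the piece $\{u\le\rho_n\}$ is the largest symmetric stable one. This goes back to Lindel\"of; see \cite{BS} for higher dimensions. The number $\Lambda_n$ always exceeds the constant in \eqref{old}. For instance, $\Lambda_2\approx3.277$ replaces $2$, and $\Lambda_n\sim2n/\pi$ replaces a constant asymptotic to $\sqrt n$.

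\begin{theorem}[Sharp Rotationally Symmetric Stability]\label{main}
Let $n\ge2$ and let $F_0:\Sn\to\R^{n+1}$ be a $C^\infty$, $H>0$, rotationally symmetric embedding.
\begin{enumerate}
\item[(a)] Suppose that $B_0=\varnothing$ or that
\begin{equation}\label{new}
\frac{\max_{\overline B_0}p}{\min_{\overline B_0}p}\le\Lambda_n .
\end{equation}
Then $\Tm=\infty$ and every $N_t$ is embedded. Moreover $N_t$ is star-shaped for $t\ge n\log(R^{-1}\operatorname{diam}N_0)$, where $R$ is the inradius of $N_0$, and $e^{-t/n}N_t$ converges smoothly to a round sphere.
\item[(b)] Part (a) is false if $\Lambda_n$ is replaced by any larger number.
\item[(c)] With no condition on the bridge, either the conclusions of (a) hold or $\Tm<\infty$. In the second case $|A|$ stays bounded and $N_t$ converges in $C^1$ to an embedded $C^{1,1}$ sphere. This sphere contains a connected piece of a catenoid which includes the waist, of radius $\lambda$ say, and reaches the radius $\rho_n\lambda$.
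\end{enumerate}
\end{theorem}

In particular, thickness of the necks is enough, with no assumption on their length or slope.

\begin{corollary}[Thick Necks]\label{thick}
The conclusions of Theorem \ref{main}(a) hold if $\max_{N_0}u\le\rho_n\min_{\overline B_0}u$. The constant $\rho_n$ is optimal; $\rho_2\approx1.810$.
\end{corollary}

Behind Theorem \ref{main} is a statement about arbitrary closed solutions. In \cite{H3}, Harvie proved that rotationally symmetric tori in $\R^3$ keep bounded curvature up to the singular time, and asked whether this is true at every singularity. For the weak solutions of Huisken and Ilmanen \cite{HI1} in low dimensions, local curvature bounds are due to Heidusch \cite{He}. A classical solution, however, need not be embedded or outward-minimizing. We answer the question and identify what stops the flow.

\begin{theorem}[The First Singular Time]\label{sing}
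Let $F$ be a closed solution of \eqref{imcf} with $T=\Tm<\infty$.
\begin{enumerate}
\item[(a)] If $n\le6$, then $\sup_{N\times[0,T)}|A|<\infty$.
\item[(b)] Let $n$ be arbitrary and suppose that $|A|$ is bounded. After reparametrization, $F_t$ converges in $C^{1,\alpha}$, for all $\alpha<1$, to a $C^{1,1}$ immersion with $H\ge0$. On this limit $N_T$ there is a nonzero $\psi\in W^{1,2}$ such that
\begin{equation}\label{deg}
\psi=0\ \text{ a.e. on }\{H>0\},\qquad Q(\psi):=\int_{N_T}\big(|\nabla\psi|^2-|A|^2\psi^2\big)\le0 .
\end{equation}
\item[(c)] Part (a) fails for $n=7$. The tube of radius $\frac12$ about a round unit $\mathbb S^3\subset\R^8$ has $H>0$, and its curvature blows up in finite time.
\end{enumerate}
\end{theorem}

Part (a) uses the stable Bernstein theorem, whose case $n=6$ is in the recent preprint \cite{HLW}. Theorem \ref{main} does not depend on it. By (b), the set $\{H=0\}\subset N_T$ has positive measure. Without symmetry, we do not prove that it has interior points.

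As an application, we obtain a necessary and sufficient condition for global existence with no symmetry assumption.

\begin{corollary}[Characterization of Global Existence]\label{weak}
Let $n\le6$ and let $E_0\subset\R^{n+1}$ be a bounded open set with smooth, connected, $H>0$ boundary. Let $w$ be the proper weak solution of IMCF starting from $E_0$, and put $E_t=\{w<t\}$ and $E_t^+=\operatorname{Int}\{w\le t\}$. The classical flow of $\partial E_0$ exists and is embedded for all time if and only if, for every $t\ge0$, the weak mean curvatures of $\partial E_t$ and $\partial E_t^+$ are positive almost everywhere.
\end{corollary}

Section 2 collects evolution equations and known results. Section 3 bounds the curvature, and Section 4 constructs the limit surface and bounds the speed. We turn to symmetric solutions in Section 5, estimate the bridge in Section 6, and prove global existence in Section 7. Section 8 contains the applications. The examples showing sharpness are in Appendices A.1 and A.2.

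\section{Evolution Equations and Known Results}

Put $\phi=H^{-1}$ and $\PP=\partial_t-\phi^2\Delta$. The following equations are standard \cite{HI2}:
\begin{gather}
\partial_t\,d\mu=d\mu,\qquad \partial_t\nu=-\nabla\phi,\qquad \PP F=2\phi\nu,\notag\\
\PP f=\phi^2|A|^2f\quad\text{for } f=\phi,\ \langle\nu,e\rangle,\ \langle F,\nu\rangle\quad(e\in\R^{n+1}\text{ fixed}),\label{lin}\\
\PP h^i_j=\phi^2|A|^2h^i_j-2\phi\, h^i_kh^k_j-2\phi^3\nabla^iH\nabla_jH.\label{hij}
\end{gather}
By \eqref{lin}, $H\le H_0:=\max_{N_0}H$. Since the speed is positive, $F$ is a local diffeomorphism on $N\times(0,T)$. We use the following results.

\begin{enumerate}
\item[(K1)] If $T<\infty$ and $\inf_{N\times[0,T)}H>0$, the flow extends smoothly past $T$ \cite[Corollary 2.3]{HI2}.
\item[(K2)] If a solution exists and is embedded for all time, then the $N_t$ foliate the exterior of $N_0$ and are star-shaped for $t\ge n\log(R^{-1}\operatorname{diam}N_0)$ \cite{H2}. A star-shaped solution exists forever, and $e^{-t/n}N_t$ converges smoothly to a round sphere \cite{Ge,Ur}.
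\item[(K3)] If $N_0$ is a rotationally symmetric embedded sphere with $H>0$, then $N_t$ is embedded and has $p>0$ for all $t<\Tm$ \cite[Sections 2 and 3]{H1}.
\item[(K4)] A complete, connected, two-sided stable minimal immersion in $\R^{n+1}$ is a hyperplane if $2\le n\le6$. See \cite{dCP,FS,Po} for $n=2$, and \cite{CL}, \cite{CLMS}, \cite{Mz}, \cite{HLW} for $n=3,4,5,6$.
\end{enumerate}

\section{A Priori Curvature Estimates}

Fix $\epsilon=\frac1{100}$. Let $r(t)$ be the largest $r\le1$ such that $|\nu(x,t)-\nu(x',t)|\le\epsilon$ whenever $x,x'$ are at intrinsic distance at most $r$ in $N_t$. It is bounded away from $0$ on compact subintervals of $[0,T)$.

Part (i) of the next lemma is a version of Heidusch's interior estimate \cite{He}, proved with a test function of Ecker--Huisken type \cite{EH}. Part (ii) says that $N_t$ almost minimizes area from the inside. One-sided minimization plays a similar role in White's work on mean curvature flow \cite{Wh}.

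\begin{lemma}\label{local}
Suppose that $r(t)\ge r>0$ on $[0,t_1]$ and $rH_0\le\min\{1,t_1\}$.
\begin{enumerate}
\item[(i)] $|A|\le C(n)/r$ on $N_{t_1}$.
\item[(ii)] If $0\le\psi\le r/40$ is $C^1$ and $\Sigma_\psi$ denotes the map $F_{t_1}-\psi\nu$, then
\[
|N_{t_1}|\le|\Sigma_\psi|+C(n)H_0\int_{N_{t_1}}\psi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in N$. Choose coordinates $(y,z)\in\R^n\times\R$ with $F(x,t_1)=0$ and $\nu(x,t_1)=e_{n+1}$. Near $x$, $N_{t_1}$ is the graph of a function $f(\cdot,t_1)$ on $\{|y|\le r/2\}$ with $|Df|\le2\epsilon$. This graph can be followed backwards in time as long as its slope is bounded, and $f_t=\phi\sqrt{1+|Df|^2}\ge1/H_0$.

Suppose we have reached a time $t$ with $|Df|\le\frac12$ and $f(0,t)\ge-r/20$. The whole graph is within intrinsic distance $r$ of its centre, so $|Df-Df(0,t)|\le2\epsilon$. Evaluate $f(\cdot,t)\le f(\cdot,t_1)\le\epsilon r$ at distance $r/2$ in the direction of $Df(0,t)$. This gives $|Df(0,t)|\le\frac1{10}+4\epsilon$, and hence $|Df|\le\frac15$. The graphs therefore persist down to a time $t_0\ge t_1-rH_0/20>0$ at which $f(0,t_0)=-r/20$. With $\varrho=r/40$, they foliate the set
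\[
G=\{(y,z):|y|^2+z^2\le\varrho^2,\ z\le f(y,t_1)\},
\]
and the graph at time $t_0$ misses $G$.

(i) Let $\kappa$ be the largest principal curvature. Since $H>0$, we have $0<\kappa\le|A|\le n\kappa$. On $G$ put $\eta=\varrho^2-|F|^2$ and $\gamma=\langle\nu,e_{n+1}\rangle-\frac12\in[\frac14,\frac12]$. Consider a maximum point of $\eta\kappa/\gamma$. As usual we may compute there as if $\kappa$ were a diagonal entry of $h^i_j$. By \eqref{lin}, \eqref{hij} and $\varrho H_0\le1$,
\begin{align*}
\phi^{-2}\PP\log\kappa&\le|A|^2+|\nabla\log\kappa|^2,\\
\phi^{-2}\PP\log\gamma&\ge2|A|^2+|\nabla\log\gamma|^2,\\
\phi^{-2}\PP\log\eta&\le(2n+4)\eta^{-1}+|\nabla\log\eta|^2 .
\end{align*}
At this point $\PP\log(\eta\kappa/\gamma)\ge0$ and $\nabla\log\kappa=\nabla\log\gamma-\nabla\log\eta$. Using $|\nabla\log\gamma|\le4|A|$ and $|\nabla\eta|\le2\varrho$, we find
\[
|A|^2\le\frac{2n+4}\eta+\frac{8\varrho^2}{\eta^2}+\frac{16\varrho|A|}\eta .
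\]
Thus $\eta|A|\le C\varrho$ at the maximum. Comparing with the value at $(x,t_1)$ proves (i).

(ii) The segment $s\mapsto F(x,t_1)-s\nu(x,t_1)$, $0\le s\le\varrho$, lies in $G$. It therefore lifts through $F$ to a path in $N\times(0,t_1]$ starting at $(x,t_1)$. Such lifts are unique, and together they form a smooth map $\Gamma:N\times[0,\varrho]\to N\times(0,t_1]$. Give $N\times(0,T)$ the flat metric pulled back by $F$. The $n$-form $\Omega=\iota_\nu\mathrm{vol}$ has norm one, restricts to the area form on each time slice, and satisfies $d\Omega=H\,\mathrm{vol}$. Apply Stokes' theorem to $\Gamma^*\Omega$ on $\{0\le s\le\psi(x)\}$. The Jacobian of $\Gamma$ is $\det(I-sA)$, which is bounded by (i), and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}(a)]
By Lemma \ref{local}(i), it suffices to show that $\inf r(t)>0$. Otherwise there are $t_i\to T$ with $r_i:=r(t_i)\to0$ and $r(t)\ge r_i/2$ on $[0,t_i]$. Choose $x_i,x_i'$ at distance at most $2r_i$ in $N_{t_i}$ whose normals differ by more than $\epsilon$.

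The hypersurfaces $\Sigma_i=r_i^{-1}(N_{t_i}-F(x_i,t_i))$ satisfy $|A|\le C$ and $0<H\le r_iH_0$. Their local graph functions are bounded in $C^2$. So a subsequence, pointed at $x_i$, converges locally in $C^{1,\alpha}$ and weakly in $W^{2,2}$ to a complete, connected, two-sided immersion $\Sigma$. It is minimal, hence smooth, and its normal is not constant.

Let $\psi\ge0$ be smooth with compact support on $\Sigma$, and transplant it to $\Sigma_i$. The area element of $\Sigma_i$ displaced by $-s\psi\nu$ is
\[
\begin{aligned}
&\det(I-s\psi A)\sqrt{1+s^2|(I-s\psi A)^{-1}\nabla\psi|^2}\\
&\qquad=1-sH\psi+\tfrac{s^2}2\big(|\nabla\psi|^2+(H^2-|A|^2)\psi^2\big)+O(s^3),
\end{aligned}
\]
uniformly in $i$. For small $s>0$, the rescaled form of Lemma \ref{local}(ii) gives
\[
0\le\frac{s^2}2\int_{\Sigma_i}\big(|\nabla\psi|^2-|A|^2\psi^2\big)+Cr_is+Cs^3 .
\]
Let $i\to\infty$, using the weak lower semicontinuity of $\int|A|^2\psi^2$, and then let $s\to0$. Nonnegative test functions suffice to detect instability, so $\Sigma$ is stable. This contradicts (K4).
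\end{proof}

\begin{remark}
For embedded flows with $n=6$, one can use \cite{Be} in place of \cite{HLW}. The divergence theorem gives $|N_t\cap B|\le|\partial B|+H_0|B|$ for balls $B$ outside $N_0$. So $\Sigma$ is proper with Euclidean area growth, and \cite{Be} proves (K4) under this hypothesis.
\end{remark}

\section{The Limit Surface and the Speed Estimate}

In this section $n$ is arbitrary, $T<\infty$, and $|A|\le K$ on $N\times[0,T)$.

\begin{proposition}[Existence of the Limit]\label{limit}
There is $t_0<T$ such that, for $t\in[t_0,T)$, $N_t$ is the normal graph of a function $f(\cdot,t)$ over $N_{t_0}$. As $t\to T$, these functions converge in $C^{1,\alpha}$ and weakly-$*$ in $W^{2,\infty}$. The limiting graph $N_T$ is a $C^{1,1}$ immersion.
\end{proposition}

\begin{proof}
At a maximum of $|F|$ we have $H\ge n/|F|$, so $|F|\le e^{T/n}\max|F_0|$. Also $|N_t|=e^t|N_0|$ and $\frac d{dt}\int\langle F,\nu\rangle=(n+1)\int\phi$. Hence the total swept volume $\int_0^T\!\int\phi$ is finite. Given $\beta>0$, choose $t_0$ so that the volume swept after $t_0$ is at most $\beta$.

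Let $\delta=1/(2K)$. Give $N\times(-\delta,\delta)$ the flat metric pulled back by $(x,z)\mapsto F(x,t_0)+z\nu(x,t_0)$. For $t$ slightly larger than $t_0$, $N_t$ lifts to a graph $z=f(x,t)\ge0$ with $f_t>0$. This remains true as long as $z\le\delta/2$ and $|\nabla z|\le\frac12$ on $N_t$.

While these bounds hold, we can improve them, with constants depending only on $n$ and $K$. The function $f$ is uniformly Lipschitz on $N_{t_0}$ and $\int f\le C\beta$. Balls of radius $\varrho\le\delta$ in $N_{t_0}$ have volume at least $c\varrho^n$, so $f\le C\beta^{1/(n+1)}$. Next, $z\ge0$ and $|\nabla^2z|\le C$ on the closed manifold $N_t$, so $|\nabla z|^2\le Cz$. For small $\beta$, the graphs thus persist up to $T$.

The bound on $A$ now bounds $f(\cdot,t)$ in $C^2(N)$. Since $f$ increases in $t$, the convergence follows.
\end{proof}

Huisken and Ilmanen \cite{HI2} bound the speed of star-shaped solutions by integral estimates weighted with the support function. No such weight is available here. Instead we use the fact that the stability form itself governs $\int\phi^q$ as $q\to0$.

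\begin{theorem}[Speed Estimate]\label{speed}
If no nonzero $\psi\in W^{1,2}(N_T)$ satisfies \eqref{deg}, then $\phi$ is bounded on $N\times[0,T)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a stability inequality.} We claim that there are $j\ge2$ and $t_1\in[t_0,T)$ such that
\begin{equation}\label{stab}
\int_{N_t}|A|^2\psi^2\le\Big(1-\frac1j\Big)\int_{N_t}|\nabla\psi|^2+j\int_{N_t}H^2\psi^2
\end{equation}
for all $t\in[t_1,T)$ and all $\psi$. If not, there are $t_j\to T$ and $\psi_j$ violating \eqref{stab} with $\int\psi_j^2=1$. Then $\int|\nabla\psi_j|^2\le2K^2$ and $\int H^2\psi_j^2\le K^2/j$. In the graph parametrization, the metrics converge uniformly. A subsequence of the $\psi_j$ converges in $L^2$, and weakly in $W^{1,2}$, to some $\psi\ne0$.

In local coordinates, $h_{ik}=-c\,f_{ik}+b_{ik}$, where $c$ and $b_{ik}$ are smooth functions of $(x,f,Df)$. So $H$ converges weakly-$*$ in $L^\infty$ to the mean curvature of $N_T$. Since $\psi_j^2\to\psi^2$ in $L^1$,
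\[
\int_{N_T}H\psi^2=\lim\int_{N_{t_j}}H\psi_j^2=0 .
\]
Thus $\psi=0$ a.e.\ on $\{H>0\}$.

The quantity $|A|^2-H^2$ also converges weakly-$*$. Indeed, its part that is quadratic in $D^2f$ is a combination, with uniformly convergent coefficients, of the minors
\[
f_{ik}f_{ml}-f_{il}f_{mk}=\partial_k(f_if_{ml})-\partial_l(f_if_{mk}),
\]
and the right side passes to the limit in distributions. As $\int H^2\psi_j^2\to0$, we obtain $\int|A|^2\psi_j^2\to\int_{N_T}|A|^2\psi^2$. Lower semicontinuity of the Dirichlet integral now gives $Q(\psi)\le0$, a contradiction.

\emph{Step 2: a small power of the speed.} For $q>0$ put $\psi=\phi^{1+q/2}$. By \eqref{lin},
\begin{equation}\label{Lq}
\frac d{dt}\int\phi^q=-q\left[\Big(1-\frac{q^2}{(q+2)^2}\Big)\int|\nabla\psi|^2-\int|A|^2\psi^2\right]+\int\phi^q .
\end{equation}
Choose $q_*\in(0,1)$ with $q_*^2/(q_*+2)^2\le1/j$. Since $H^2\psi^2=\phi^q$, \eqref{stab} yields $\frac d{dt}\int\phi^{q_*}\le(1+jq_*)\int\phi^{q_*}$. So $\int\phi^{q_*}$ is bounded.

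\emph{Step 3: iteration.} We follow the Moser--Alikakos scheme \cite{Al}. In the graph parametrization the metrics are uniformly equivalent. Hence Nash's inequality
\[
\int\psi^2\le\varepsilon\int|\nabla\psi|^2+C\varepsilon^{-n/2}\Big(\int|\psi|\Big)^2,\qquad0<\varepsilon\le1,
\]
holds with one constant for all $t\in[t_1,T)$. For $q\ge2$, combine it with \eqref{Lq}, $|A|\le K$ and $\phi^q\le H_0^2\psi^2$:
\begin{equation}\label{iter}
\frac d{dt}\int\phi^q\le-\int|\nabla\psi|^2+Cq\int\psi^2\le-\int\psi^2+Cq^{1+n/2}\Big(\int\psi\Big)^2 .
\end{equation}
First take $q=3$ and $s=2q_*/5$, so that $\psi^s=\phi^{q_*}$. The inequalities of H\"older and Young give $(\int\psi)^2\le\varepsilon\int\psi^2+C_\varepsilon(\int\psi^s)^{2/s}$. So the right side of \eqref{iter} is bounded above, and $\int\phi^3$ is bounded.

Now let $q_i=2^i+2$ for $i\ge0$. Choose $D\ge1$ with $\int_{N_{t_1}}\phi^{q_i}\le D^{2^i}$ for all $i$, and put
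\[
M_i=\max\Big\{D^{2^i},\ \sup_{t_1\le t<T}\int\phi^{q_i}\Big\}.
\]
Since $1+q_{i+1}/2=q_i$, integrating \eqref{iter} in time gives $M_{i+1}\le C^{i+1}M_i^2$. Therefore $M_i^{2^{-i}}$ is bounded. As $q_i/2^i\to1$, this bounds $\phi$.
\end{proof}

Theorem \ref{sing}(b) follows from Proposition \ref{limit}, Theorem \ref{speed} and (K1).

\section{Properties of Symmetric Solutions}

We consider two types of symmetric solution: $O(n)$-invariant spheres, and the $O(4)\times O(4)$-invariant tube in $\R^8$. In both cases $N_t$ is generated by a plane curve parametrized by $\sigma\in[0,1]$, whose endpoints generate orbits of codimension at least two in $N_t$. The limit in Proposition \ref{limit} is an equivariant immersion. It is therefore generated by a $C^{1,1}$ curve of the same kind, and no orbit collapses. We identify an arc with the hypersurface it generates, and write $L=\Delta+|A|^2$.

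\begin{lemma}[The Minimal Arc]\label{arc}
Suppose that such a solution has $T=\Tm<\infty$ and bounded curvature. Then the generating curve of $N_T$ contains an open arc $J$, smooth and minimal, with the following property:
\begin{enumerate}
\item[$(\star)$] if $\zeta>0$ and $L\zeta\le0$ on $J$, then $L\zeta=0$, and $\zeta$ tends to $0$ at each endpoint of $J$ that is not an endpoint of the whole curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\psi$ as in \eqref{deg}. Replacing it by the square root of the average of $\psi^2$ over the group does not increase $Q$. So we may assume that $\psi\ge0$ is invariant, and hence continuous for $0<\sigma<1$. Since $Q(\psi)$ is the sum of $Q(\psi1_J)$ over the components $J$ of $\{\psi>0\}$ in $(0,1)$, some component has $Q(\psi1_J)\le0$. There $H=0$ a.e., so the curve solves the minimal surface ODE and is smooth.

The two end orbits have zero capacity. Thus $\psi1_J$ is a $W^{1,2}$ limit of functions $\psi_i$ with compact support in $J$. Integration by parts gives
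\[
Q(\psi_i)=\int\zeta^2\big|\nabla(\psi_i/\zeta)\big|^2+\int\frac{-L\zeta}\zeta\,\psi_i^2 .
\]
By Fatou's lemma, both integrals vanish for $\psi$. Hence $L\zeta=0$ and $\zeta$ is a constant multiple of $\psi$ on $J$.
\end{proof}

The next lemma is a form of the lap number principle \cite{Ma}. It takes the place of the non-cylindrical maximum principle in \cite{H1}.

\begin{lemma}[Sign Patterns]\label{lap}
Let $f_1,\dots,f_m$ be continuous on $[0,1]\times[0,t_1]$ and smooth where positive. Assume that $f_i$ and $f_{i+1}$ are never positive at the same point. Assume also that, for some constant $C$, we have $\partial_tf_i\le Cf_i$ at each $(\sigma_i,t)$ whenever $t>0$ and $\sigma_1<\dots<\sigma_m$ are positive local maxima of $f_1(\cdot,t),\dots,f_m(\cdot,t)$ respectively. If there are $\sigma_1<\dots<\sigma_m$ with all $f_i(\sigma_i,t_1)>0$, then there are such points at time $0$.
\end{lemma}

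\begin{proof}
After multiplying by $e^{-(C+1)t}$, we have $\partial_tf_i<0$ at the maxima in question. The function
\[
M(t)=\max_{\sigma_1\le\dots\le\sigma_m}\ \min_i f_i(\sigma_i,t)
\]
is continuous, and $M(t_1)>0$. Suppose it attains its maximum at some $t>0$, with optimal points $\sigma_i$. Move each $\sigma_i$ to a maximum of $f_i(\cdot,t)$ on its component of $\{f_i(\cdot,t)>0\}$. Consecutive components are disjoint, so the order is preserved. All the values $f_i(\sigma_i,\cdot)$ are then larger slightly before $t$, a contradiction. Hence $M(0)>0$.
\end{proof}

From here until Appendix A.2, $N_0$ is as in Theorem \ref{main}. The generating curve is $(x,u)$, traversed from left to right, and a prime denotes the arclength derivative. Its tangent is $(\cos\vartheta,\sin\vartheta)$ and its normal is $(-\sin\vartheta,\cos\vartheta)$. By (K3), $\cos\vartheta>0$ off the poles. The principal curvatures are $k=-\vartheta'$ and $p=u^{-1}\cos\vartheta$, and
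\begin{equation}\label{ids}
H=k+(n-1)p,\qquad p'=\frac{(k-p)\sin\vartheta}u,\qquad(u^np)'=Hu^{n-1}u' .
\end{equation}

By \eqref{ids}, $u^np$ is constant on a minimal arc. The catenoid with waist $(0,1)$ is given by $u^np=1$, or equivalently $\cos\vartheta=u^{1-n}$. It carries the Jacobi fields $\sin\vartheta$, which vanishes only at the waist, and
\[
\omega=\langle F,\nu\rangle=u^{2-n}-x\sin\vartheta .
\]
The even function $\omega$ equals $1$ at the waist, decreases strictly in $|x|$, and is eventually negative. Its zeros are given by $u=x\tan\vartheta$, which is \eqref{rho}. Thus
\begin{equation}\label{cat}
\omega>0\iff u<\rho_n\iff p^{-1}<\Lambda_n .
\end{equation}

\begin{remark}
On this catenoid $dx/d\vartheta=u/(n-1)$. At the zero of $\omega$ with $x>0$, this gives $n-1\le\vartheta\tan\vartheta\le(n-1)\rho_n$. The first inequality implies $\rho_n^{2n-2}=1+\tan^2\vartheta>n$, so $\Lambda_n>n^{n/(2(n-1))}$. The two inequalities together imply $\vartheta\to\pi/2$, $\rho_n\to1$ and $\Lambda_n\sim2n/\pi$ as $n\to\infty$.
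\end{remark}

\section{The Bridge Region}

The bridge $B_t$ consists of those $\sigma$ for which $u'<0$ somewhere to the left of $\sigma$ and $u'>0$ somewhere to the right. If $B_0=\varnothing$, then $N_0$ is star-shaped about the point of the axis below a maximum of $u$, and (K2) applies. So assume $B_0\ne\varnothing$, and set
\[
r_0=\min_{\overline B_0}u,\qquad R_0=\max_{\overline B_0}p^{-1}.
\]
We have $p\le u^{-1}$, with equality at critical points of $u$, and these include the endpoints of $\overline B_0$. Hence $\max_{\overline B_0}p=r_0^{-1}$ and $\max_{N_0}u\le R_0$. Condition \eqref{new} reads $R_0\le\Lambda_nr_0$.

The following is a strict version of Harvie's estimate for $p$ \cite[Section 7]{H1}. The computations at critical points are essentially his.

\begin{proposition}[Bridge Estimates]\label{bridge}
Let $T\le\Tm$ be positive and finite, and let $t<T$.
\begin{enumerate}
\item[(i)] If $\sigma_1<\sigma_2<\sigma_3$ and $u(\sigma_2,t)<\min\{u(\sigma_1,t),u(\sigma_3,t)\}$, then $u(\sigma_2,t)\ge r_0e^{t/(n-1)}$.
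\item[(ii)] There is $R_1$, independent of $t$, with $R_1e^{T/n}<R_0e^{T/(n-1)}$ and $p^{-1}\le R_1e^{t/n}$ on $B_t$.
\item[(iii)] $|A|\le C(n)(H_0+r_0^{-1})$ on $N_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Otherwise there is $r<r_0$ such that $f_1=f_3=-f_2=e^{-t/(n-1)}u-r$ satisfy $f_i(\sigma_i,t)>0$. At an interior critical point of $u$ we have $\partial_tu=(k+(n-1)/u)^{-1}$. Since $k\ge0$ at a local maximum and $k\le0$ at a local minimum, Lemma \ref{lap} applies with $C=0$. It produces a point of $B_0$ with $u<r$, which is impossible.

(ii) Off the axis,
\[
\PP u=2\phi\cos\vartheta-\frac{(n-1)\phi^2}u\le\frac u{n-1}.
\]
By the strong maximum principle, $e^{-t/(n-1)}\max_{N_t}u$ is strictly decreasing. Its initial value is at most $R_0$. Therefore
\[
R_1=\max\Big\{R_0,\ \sup_{t<T}e^{-t/n}\max_{N_t}u\Big\}
\]
satisfies $R_1e^{T/n}<R_0e^{T/(n-1)}$.

Let $g=e^{-t/n}p^{-1}-R_1$. Where $u'=0$ we have $p^{-1}=u$, so $g\le0$. Hence the function $f_2$, equal to $\max\{g,0\}$ where $u'>0$ and to $0$ elsewhere, is continuous. Let $f_1=-\sin\vartheta=\langle\nu,e_1\rangle$, which solves \eqref{lin}. If $\sigma_1<\sigma_2$ are positive local maxima of $f_1$ and $f_2$, then $\sigma_2$ is not a pole, and $p'=0$, $p''\ge0$ there. By \eqref{ids}, $H=np+up'/\sin\vartheta$. So at $\sigma_2$ we have $H=np$ and $H'=up''/\sin\vartheta$, and
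\[
\partial_tp=-\frac{\phi'\sin\vartheta}u-\phi p^2=\phi^2p''-\frac pn\ge-\frac pn .
\]
This says that $\partial_tf_2\le0$, so Lemma \ref{lap} applies. A point of $B_t$ with $g>0$ and $u'>0$ would now yield a point of $B_0$ with $p^{-1}>R_1\ge R_0$, which is impossible. The case $u'<0$ follows by reflection.

(iii) Consider a maximum of $p$ on $N_t$. If $k\ge0$ there, then $p\le H_0$. If $k<0$, the point is not umbilic, so it is not a pole, and \eqref{ids} gives $u'=0$. It is then a strict local minimum of $u$, and $p=u^{-1}\le r_0^{-1}$ by (i). Since $p>0$ and $k=H-(n-1)p$, (iii) follows.
\end{proof}

\section{Global Existence and Convergence}

\begin{proof}[Proof of Theorem \ref{main}(c)]
If $\Tm=\infty$, the conclusions of (a) follow from (K3) and (K2). Let $T=\Tm<\infty$, so that $B_0\ne\varnothing$. By Proposition \ref{bridge}(iii) the curvature is bounded, and the limit $N_T$ exists. Its generating curve has $\cos\vartheta\ge0$. Thus $x$ is nondecreasing, and $u$ is strictly monotone on any interval where $x$ is constant. So $N_T$ is embedded.

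Let $J$ be the arc from Lemma \ref{arc}. On $J$, $u^np$ is a nonnegative constant. If this constant were $0$, then $J$ would be flat, and $(\star)$ with $\zeta=1$ would make $J$ the whole curve. This is absurd. So $J$ lies on a catenoid, of waist radius $\lambda>0$, and its endpoints are not poles.

The waist lies in $J$. Otherwise $|\sin\vartheta|$ would be a positive Jacobi field on $J$ which is nonzero at one of its endpoints, contrary to $(\star)$. In the same way, the support function about the centre of the catenoid cannot be positive on $\overline J$. By \eqref{cat}, $J$ reaches the radius $\rho_n\lambda$, and
\begin{equation}\label{reach}
\sup_Jp^{-1}\ge\Lambda_n\lambda .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose $T=\Tm<\infty$ and let $J$ be as above. The waist is a strict local minimum of $u$. By $C^1$ convergence and Proposition \ref{bridge}(i), $\lambda\ge r_0e^{T/(n-1)}$.

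Every point of $J$ has points with $u'<0$ to its left and points with $u'>0$ to its right. In the graph parametrization, it therefore belongs to $B_t$ for $t$ near $T$. Passing to the limit in Proposition \ref{bridge}(ii) and using \eqref{reach}, we obtain
\[
\Lambda_nr_0e^{T/(n-1)}\le\Lambda_n\lambda\le R_1e^{T/n}<R_0e^{T/(n-1)} .
\]
This contradicts \eqref{new}. So $\Tm=\infty$, and (c) completes the proof.
\end{proof}

Part (b) is proved in Appendix A.1.

\section{Applications}

\begin{proof}[Proof of Corollary \ref{thick}]
We use an integration argument from \cite{AAG} and \cite{H1}. From any point of $\overline B_0$, follow the curve in the direction of decreasing $u$ until the first critical point of $u$. This point lies in $\overline B_0$, and there $u^np=u^{n-1}\ge r_0^{n-1}$. By \eqref{ids}, $u^np$ decreases along the way. Hence $u^np\ge r_0^{n-1}$ on $\overline B_0$, and
\begin{equation}\label{c0}
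\frac{R_0}{r_0}\le\Big(\frac{\max_{N_0}u}{r_0}\Big)^n .
\end{equation}
So the hypothesis implies \eqref{new}. Optimality is Proposition \ref{example}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
We need the following facts from \cite[Sections 1 and 2]{HI1}, valid for $n\le6$.
\begin{itemize}
\item Proper weak solutions are unique, and a classical solution that foliates the exterior of $E_0$ is one.
\item $\partial E_t$ and $\partial E_t^+$ are embedded $C^{1,\alpha}$ hypersurfaces, and $\partial E_s\to\partial E_t$ in $C^1$ as $s\nearrow t$.
\item $E_t^+$ is the strictly minimizing hull of $E_t$, and $\partial E_t^+\setminus\partial E_t$ is minimal.
\item If $E_t=E_t^+$ has smooth boundary with $H>0$, the weak flow agrees with the classical flow for a short time after $t$.
\end{itemize}
The first fact and (K2) give the ``only if'' direction.

Conversely, assume that the mean curvatures are positive almost everywhere. By the third fact, $E_t^+=E_t$ whenever $\partial E_t$ is connected. Let $T$ be the supremum of the times up to which the classical flow exists, is embedded, and equals $\partial E_t$. The fourth fact gives $T>0$. If $T<\infty$, then $N_t\to\partial E_T$ in $C^1$. Since $H>0$ a.e.\ on $\partial E_T$, Theorem \ref{sing} forces $T<\Tm$. So $N_T=\partial E_T$ is smooth, connected and embedded, with $H>0$. The fourth fact now contradicts the choice of $T$.
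\end{proof}

\begin{remark}
The two applications in \cite{H1}, to the Minkowski inequality and to minimal disks, use \eqref{old} only to obtain a global embedded flow. They therefore hold under \eqref{new}. In $\R^3$, the Minkowski inequality has recently been obtained for general mean-convex surfaces by other methods; see \cite{LL}.
\end{remark}

\appendix
\section{Appendices}

\subsection{Singular Initial Data Just Beyond the Threshold}

As in \cite{H2}, the obstruction we use is the failure to be outward-minimizing.

\begin{proposition}\label{example}
For every $n\ge2$ and $\rho>\rho_n$, there is a $C^\infty$, $H>0$, rotationally symmetric embedded sphere with $r_0=1$, $\max u<\rho$ and $\Tm<\infty$.
\end{proposition}

\begin{proof}
Let $u_0(x)$ be the profile of the catenoid with waist $(0,1)$. Choose $\ell>0$ with $\rho_n<u_0(\ell)<\rho$. The piece over $[-\ell,\ell]$ strictly contains the domain $\{\omega>0\}$, whose first Dirichlet eigenvalue for $-L$ is zero. This piece is therefore unstable. So there is $\xi\ge0$ in $C_c^\infty(-\ell,\ell)$ such that $u_0+\xi$ generates less area than $u_0$.

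Let $u_\varepsilon$ be the even solution of $H=\varepsilon$ with $u_\varepsilon(0)=1$. It converges smoothly to $u_0$ near $[-\ell,\ell]$ as $\varepsilon\to0$. Fix $\varepsilon>0$ so small that $u_\varepsilon$ is strictly convex there, $u_\varepsilon(\ell)<\rho$, and $u_\varepsilon+\xi$ generates less area than $u_\varepsilon$.

Past $x=\ell$, raise the prescribed mean curvature smoothly over a very short interval, until the profile becomes strictly concave. Continue it as a strictly concave graph which turns over below the height $\rho$ and ends in a circular arc centred on the axis. A positive concave profile has $H>0$. Reflection in $x=0$ gives a smooth embedded sphere $N_0$ with $H>0$, $r_0=1$ and $\max u<\rho$.

Suppose $\Tm=\infty$. By (K3) and (K2), the $N_t$ foliate the exterior of $N_0$, and their normal field has divergence $H>0$. By the divergence theorem, no hypersurface enclosing $N_0$ has smaller area than $N_0$. Adding $\xi$ to the profile contradicts this.
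\end{proof}

By \eqref{c0}, these examples have $R_0/r_0<\rho^n$. This proves Theorem \ref{main}(b).

\subsection{Curvature Blow-Up in $\R^8$}

We prove Theorem \ref{sing}(c) by showing that the arc of Lemma \ref{arc} cannot exist. The reduction of the minimal surface equation to a phase plane goes back to \cite{BDG}.

Write $\R^8=\R^4\times\R^4$, and let $a,b$ be the norms of the two components. The tube $N_0$ is $\{(a-1)^2+b^2=\frac14\}$. We traverse its generating curve from $(\frac12,0)$ to $(\frac32,0)$, with tangent $(\cos\vartheta,\sin\vartheta)$ and normal $(-\sin\vartheta,\cos\vartheta)$. Then
\[
H=-\vartheta'+\frac{3\cos\vartheta}b-\frac{3\sin\vartheta}a ,
\]
which is at least $2$ on $N_0$. The first endpoint moves towards the origin with speed at least $1/H_0$. It cannot arrive while $F_t$ is an immersion, so $T=\Tm<\infty$.

Suppose that $|A|$ is bounded, and let $J$ be the arc from Lemma \ref{arc}. Put $\omega=\langle F,\nu\rangle=b\cos\vartheta-a\sin\vartheta$. The curve of $N_T$ has two properties.
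\begin{enumerate}
\item[(1)] $\cos\vartheta\ge0$. To see this, take a unit vector $e$ in the second factor. On the fixed half of $N$ where $\langle F,e\rangle\ge0$, the function $\langle\nu,e\rangle$ solves \eqref{lin}, vanishes on the boundary, and is initially nonnegative. So it stays nonnegative.
\item[(2)] A point with $\omega>0$ never precedes a point with $\omega<0$. This holds on $N_0$, where $\omega=\frac12-\sin\vartheta$. It is preserved by Lemma \ref{lap} with $f_1=-f_2=\omega$.
\end{enumerate}

Where $0<\vartheta<\pi/2$ on $J$, define
\[
S=\sin^2\vartheta,\qquad\chi=\frac ab\cot\vartheta,\qquad\zeta=b^{-5/2}\cos\vartheta .
\]
On a minimal arc, $L\cos\vartheta=3b^{-2}\cos\vartheta$, $\Delta b=3/b$, and $\vartheta'=3a^{-1}(\chi-1)\sin\vartheta$. These give
\begin{equation}\label{super}
L\zeta=\frac{\sin\vartheta}{4ab^{7/2}}\big[(95S-18)\chi-60S\big].
\end{equation}
We will show that $0<\vartheta<\pi/2$ and $L\zeta<0$ on all of $J$, which contradicts $(\star)$. If $J$ lies on the Simons cone $a=b$, then $(S,\chi)=(\frac12,1)$ and we are done. Assume it does not.

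\emph{A starting point.} At a zero of $\omega$ in $\overline J$ the tangent is radial, so $\tan\vartheta=b/a$ by (1). There $\omega'=3(b/a-a/b)$, which is nonzero by uniqueness for the ODE. We claim that some zero in $\overline J$ has $\omega'>0$. If $\omega$ vanishes in $J$, this follows from (2). Otherwise $(\star)$ applies to the Jacobi field $|\omega|$. Note that $\omega<0$ at the first endpoint of the whole curve and $\omega>0$ at the last. So if $\omega>0$ on $J$, the first endpoint of $J$ is the required zero, and if $\omega<0$ on $J$, the last one is. At this zero, $S>\frac12$ and $\chi=(1-S)/S$.

\emph{The phase plane.} With $d\tau=ds/(a\cos\vartheta)$, the minimal surface equation becomes
\[
\dot S=6S(1-S)(\chi-1),\qquad\dot\chi=\chi\big(4-S-(3+S)\chi\big).
\]
The point $(\frac12,1)$ is an equilibrium. Let
\[
g_1=\frac{1-S}S,\qquad g_2=\frac{3S}{5S-1},\qquad g_3=\frac32-S .
\]
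For $\frac12<S<1$ we have $g_1<g_2<1$. On the curve $\chi=g_i(S)$, the derivative of $\chi-g_i(S)$ equals
\[
-\frac{3(1-S)(2S-1)}{S^2},\qquad\frac{30S(1-S)(2S-1)^2}{(5S-1)^3},\qquad\big(S-\tfrac12\big)^2(5S-3)
\]
for $i=1,2,3$ respectively.

Backwards from the starting point, the trajectory therefore stays below $g_2$, and $S$ increases. The value $\vartheta=\pi/2$ is not attained in $J$, since there $\vartheta'=-3/a<0$, which would violate (1).

Forwards, the trajectory stays below $g_1$ while $S>\frac12$. It can meet $S=\frac12$ only where $\chi<1$. After that it remains in the region $S<\frac12$, $\chi<g_3$. The value $\vartheta=0$ is not attained in $J$, since there $\vartheta'=3/b>0$.

So $0<\vartheta<\pi/2$ on $J$, with $\chi<g_2$ where $S>\frac12$ and $\chi<g_3$ where $S\le\frac12$. In the first case the bracket in \eqref{super} is negative because
\[
60S-(95S-18)g_2=\frac{3S(5S-2)}{5S-1}>0 .
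\]
In the second case it is clearly negative if $95S\le18$. Otherwise we use
\[
60S-(95S-18)g_3=95S^2-\tfrac{201}2S+27>0,
\]
which holds because the discriminant is negative. Hence $L\zeta<0$ on $J$. This contradiction shows that $|A|$ is unbounded on $N\times[0,T)$. \qed

\end{document}
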